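\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,leftmargin=25pt}

\def\bC{\mathbb C}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bfB{\mathbf B}
\def\cI{\mathcal I}
\def\cR{\mathcal R}
\def\fg{\mathfrak g}
\def\s{\sigma}
\def\bs{\backslash}
\def\olS{\overline S}
\def\tp{\mathsf T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
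\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Completing two-parameter period maps]{A short proof of the completion theorem for two-parameter period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Robles proved that a period map on a quasi-projective surface extends to a morphism from a projective completion to a Kato--Nakayama--Usui space of nilpotent orbits. We give a short proof of their theorem. Its main step, a finiteness property of nilpotent cones, was obtained from the theory of Siegel sets. We deduce it from the mixed Hodge--Riemann relations and an elementary minimization argument for quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Consider a polarized variation of integral Hodge structures of weight $w$ over a smooth, connected, quasi-projective variety $S$. Write $(V_\bZ,Q)$ for the polarized lattice at a base point, $D$ for the period domain, and $\Gamma\le\Aut(V_\bZ,Q)$ for the monodromy group. As in \cite{DR}, we take $\Gamma$ to be neat, which can always be arranged on a finite \'etale cover. It need not be arithmetic. The variation is encoded by its period map
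\begin{equation}\label{E:Phi}
  \Phi : S \ \to\ \Gamma\bs D\,.
\end{equation}
The purpose of this paper is to give a short proof of the following theorem. The terminology is reviewed in \S\ref{S:orbits} and \S\ref{S:KNU}.

\begin{theorem}[Deng--Robles {\cite[Theorem 1.2]{DR}}]\label{T:main}
If $\dim S=2$, then there are a smooth projective surface $\olS\supset S$, with $\olS\setminus S$ a simple normal crossing divisor, and a weak fan $\Sigma$ such that:
\begin{enumerate}
\item the set $\Gamma\bs D_\Sigma$ of $\Gamma$--conjugacy classes of nilpotent orbits with cone in $\Sigma$ is a logarithmic manifold containing $\Gamma\bs D$;
\item the map \eqref{E:Phi} extends to a morphism of logarithmic manifolds $\Phi_\Sigma:\olS\to\Gamma\bs D_\Sigma$;
\item $\Phi_\Sigma(\olS)$ is a compact algebraic space.
\end{enumerate}
\end{theorem}

\noindent We keep the outline of \cite{DR}. General results of Kato--Nakayama--Usui and Usui reduce Theorem \ref{T:main} to the construction of a suitable weak fan (Theorem \ref{T:fan}). The weak fan is obtained by subdividing the monodromy cones, and the difficulty is to show that finitely many cuts suffice (Theorem \ref{T:finite}). Our contribution is a new proof of this finiteness.

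\begin{remark}[Outline of the argument]
Suppose that two rational nilpotent cones intersect, and that they form nilpotent orbits with a common filtration $F$. We need to control their relative position, uniformly in $F$. There are three steps.
\begin{enumerate}
\item Exterior powers attach to each point $N$ of either cone a polarization $b_N$ of the weight-graded lattice. It is a polynomial in $N$ with integral, semipositive coefficients (Lemma \ref{L:system}).
\item If two systems of integral semipositive forms have a positive combination in common, then the metrics given by their sums are comparable, with constants independent of the Hodge structure (Theorem \ref{T:compare}).
\item Consequently the Gram matrix of the generators of the two cones has bounded entries, and it has a fixed denominator. This matrix determines the intersection of the cones (\S\ref{S:prf-finite}).
\end{enumerate}
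\end{remark}

\subsection{Earlier work}

For $D$ hermitian and $\Gamma$ arithmetic, the spaces $\Gamma\bs D_\Sigma$ include the toroidal compactifications of Ash--Mumford--Rapoport--Tai \cite{AMRT}. Kato--Usui \cite{KU} and Kato--Nakayama--Usui \cite{KNU} extended the construction to all period domains, taking a fan or weak fan as given. Before \cite{DR}, these had been constructed for particular two-parameter families of Calabi--Yau three-folds \cite{Chen, Den22}.

In arbitrary dimension, Deng--Tsimerman \cite{DT} complete the Stein factorization of $\Phi$ by nilpotent orbits, and Liu--Shen \cite{LS} show that this completion may be chosen projective. That construction bypasses the global space $\Gamma\bs D_\Sigma$, so it does not give Theorem \ref{T:main}. The existence of a compatible weak fan for $\dim S\ge3$ remains open \cite[\S1.1]{Den26}, and we do not address it.

The only previous proof of Theorem \ref{T:main} that we know of is the one in \cite{DR}. There Theorem \ref{T:finite} is derived from a stronger statement on double cosets of centralizers \cite[Theorem 2.2]{DR}. To handle the noncompact family of filtrations $F$, Deng and Robles construct fundamental sets for the centralizers and compare them with Siegel sets in larger groups. This requires the several-variable $\mathrm{SL}_2$--orbit theorem \cite{CKS86}, a refinement of a theorem of Bakker--Klingler--Tsimerman \cite{BKT}, and a new variant of a theorem of Orr \cite{Orr, OS}; see \cite[\S\S2, 5, 6]{DR}.

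We neither use nor reprove the double coset statement, and no Siegel sets, Levi decompositions or asymptotic estimates appear below. The Hodge theory behind our proof of finiteness is contained in two classical statements, Theorems \ref{T:CKS} and \ref{T:HR}. Each concerns a single nilpotent orbit, and neither involves a lattice or a discrete group. The first is also used in \cite{DR}.

The minimization in \S\ref{S:prf-compare} has classical antecedents. Minimizing a linear function over an arithmetically defined subset of a dual cone goes back to Voronoi. It is the method of \cite[Chapter II]{AMRT}, and of Looijenga's proof of the Siegel property for convex cones \cite[Theorem 3.8]{Loo}. The idea of controlling a metric through the covolumes of sublattices is due to Stuhler \cite{Stu} and Grayson \cite{Gra}. We constrain only the sublattices preserved by the Weil operator, and this is what makes the estimate uniform in $F$. The use of exterior powers in \S\ref{S:wedge} is the weight filtration analog of the familiar device that realizes $\det F^p$ as the highest Hodge line of an exterior power.

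\subsection{Nilpotent orbits}\label{S:orbits}

Set $V=V_\bZ\otimes\bR$. Let $\fg_\bQ$ be the Lie algebra of $\Aut(V_\bQ,Q)$, and let $\check D$ be the compact dual of $D$. Our sign convention is that a polarization $B$ of a Hodge structure with Weil operator $C$ makes $B(Cu,v)$ symmetric and positive definite. It also satisfies $B(Cu,Cv)=B(u,v)$.

\begin{definition}
A \emph{rational nilpotent cone} is a set $\s=\bR_{>0}N_1+\cdots+\bR_{>0}N_k$, where the $N_i\in\fg_\bQ$ are nilpotent and commute. Given $F\in\check D$, we call $(\s,F)$ a \emph{nilpotent orbit pair} if $N_iF^p\subset F^{p-1}$ for all $i,p$, and $\exp(\sum z_iN_i)F\in D$ whenever all $\mathrm{Im}\,z_i\gg0$. The associated \emph{nilpotent orbit} is $(\s,\exp(\Span_\bC\s)F)$.
\end{definition}

\noindent Cones are thus relatively open. By the \emph{faces} of $\s$ we mean the relative interiors of the faces of its closure.

Write $W(N)$ for the monodromy weight filtration of a nilpotent endomorphism $N$, centered at $0$.

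\begin{theorem}[Schmid, Cattani--Kaplan, Cattani--Kaplan--Schmid]\label{T:CKS}
The pair $(\s,F)$ is a nilpotent orbit pair if and only if the following hold.
\begin{enumerate}
\item The filtration $W=W(N)$ is the same for all $N\in\s$. We denote it by $W(\s)$.
\item The pair $(W[-w],F)$ is a mixed Hodge structure, and $NF^p\subset F^{p-1}$ for all $N\in\s$ and all $p$.
\item For all $N\in\s$ and $\ell\ge0$, the form $Q(\cdot,N^\ell\cdot)$ polarizes the Hodge structure on $P_\ell(N)=\ker(N^{\ell+1}:\Gr^W_\ell\to\Gr^W_{-\ell-2})$.
\end{enumerate}
\end{theorem}

\noindent This combines results of \cite{Sch, CK82, CKS86}; see \cite[Theorem 2.3]{CK89}. We also need the mixed form of (iii), in the top weight only.

\begin{theorem}[Mixed Hodge--Riemann relations \cite{CKS87, Cat}]\label{T:HR}
Let $(\s,F)$ be a nilpotent orbit pair, let $W=W(\s)$, and let $m$ be the largest integer with $\Gr^W_m\neq0$. For all $T_1,\dots,T_m\in\s$, the form $Q(\cdot,T_1\cdots T_m\,\cdot)$ polarizes the Hodge structure on $\Gr^W_m$.
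\end{theorem}

\noindent This is a consequence of the Descent Lemma \cite[(1.16)]{CKS87}. It is the case of \cite[Theorem 4.4]{Cat} in which every class is primitive, because $\Gr^W_{-m-2}=0$. (The conventions of \cite{Cat} on the range of the weights are met after a Tate twist.)

\subsection{Weak fans and Kato--Nakayama--Usui spaces}\label{S:KNU}

Let $\olS\supset S$ be a smooth projective completion with simple normal crossing boundary, and let $s\in\olS$. Choose coordinates centered at $s$ in which the boundary is $q_1\cdots q_k=0$. The local monodromies are quasi-unipotent, hence unipotent because $\Gamma$ is neat. Let $N_1,\dots,N_k$ be their logarithms. By the nilpotent orbit theorem \cite{Sch}, a local lift of $\Phi$ has the form
\begin{equation}\label{E:lift}
  \exp\Big(\sum_{j}\frac{\log q_j}{2\pi\sqrt{-1}}\,N_j\Big)\cdot\psi\,,
\end{equation}
where $\psi$ is a holomorphic map from a neighborhood of $s$ to $\check D$. Moreover, $\s_s=\sum\bR_{>0}N_j$ and $F_s=\psi(s)$ form a nilpotent orbit pair. The nilpotent orbit is independent of the coordinates, and changing the lift moves it by an element of $\Gamma$. For $s\in S$ we have $\s_s=\{0\}$.

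\begin{definition}
Two rational nilpotent cones $\s,\tau$ are \emph{linked} if $\s\cap\tau\ne\emptyset$ and some $F\in\check D$ makes both $(\s,F)$ and $(\tau,F)$ nilpotent orbit pairs.
\end{definition}

\begin{definition}[{\cite[\S2.2]{KNU}}]
Let $\Sigma$ be a nonempty set of rational nilpotent cones whose closures contain no line. It is a \emph{weak fan} if it contains the faces of its members, and no two distinct members are linked. It is \emph{strongly compatible} with $\Gamma$ if it is stable under $\Ad_\Gamma$, and each member is generated by logarithms of elements of $\Gamma$. The set of nilpotent orbits with cone in $\Sigma$ is denoted $D_\Sigma$.
\end{definition}

\begin{theorem}[Kato--Nakayama--Usui {\cite[\S\S2.5--2.6]{KNU}}]\label{T:KNU}
Let $\Sigma$ be a weak fan that is strongly compatible with the neat group $\Gamma$. Then $\Gamma\bs D_\Sigma$ is a Hausdorff logarithmic manifold containing $\Gamma\bs D$. Suppose also that
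\begin{equation}\label{E:directions}
  \begin{array}{c}
  \text{for every $s\in\olS$ there is a cone $\alpha\in\Sigma$ such that}\\
  \text{$\s_s\subset\alpha$ and $(\alpha,F_s)$ is a nilpotent orbit pair.}
  \end{array}
\end{equation}
Then $\Phi$ extends to a morphism of logarithmic manifolds $\Phi_\Sigma:\olS\to\Gamma\bs D_\Sigma$.
\end{theorem}

\noindent The cone $\alpha$ in \eqref{E:directions} is unique, since any two choices are linked. The extension sends $s$ to the class of the nilpotent orbit of $(\alpha,F_s)$.

\begin{theorem}[Usui \cite{Usu}]\label{T:Usui}
In the situation of Theorem \ref{T:KNU}, $\Phi_\Sigma(\olS)$ is a compact algebraic space.
\end{theorem}

\begin{remark}
Usui works with fans, but the conclusion needs only that the target is a Hausdorff logarithmic manifold. Here is the reason. Near a point $z$ of the image, the target is a subset of an analytic space $A$, with a possibly finer topology and with structure sheaf pulled back from $A$. Let $K$ be a small compact neighborhood of the fibre over $z$. Then $\Phi_\Sigma(K)$ is a compact neighborhood of $z$ in $\Phi_\Sigma(\olS)$, so the two topologies agree on it. The holomorphic map from the interior of $K$ to $A$ is proper over the neighborhood $A\setminus\Phi_\Sigma(\partial K)$ of $z$. By Remmert's theorem its image is analytic there. Thus $\Phi_\Sigma(\olS)$ is a compact reduced analytic space. It is a holomorphic image of a projective variety, hence Moishezon, hence an algebraic space \cite[Theorem 7.3]{Art}.
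\end{remark}

Theorem \ref{T:main} follows from Theorems \ref{T:KNU} and \ref{T:Usui}, together with the next result, which is \cite[Theorem 1.16]{DR}.

\begin{theorem}\label{T:fan}
If $\dim S=2$, then \eqref{E:directions} holds for some smooth projective completion $\olS$ with simple normal crossing boundary, and some weak fan $\Sigma$ that is strongly compatible with $\Gamma$.
\end{theorem}

\subsection*{Organization of the paper}
In \S\ref{S:finite} we deduce the finiteness property from a statement about bilinear forms on a lattice (Theorem \ref{T:compare}). In \S\ref{S:fan} we construct the weak fan and prove Theorem \ref{T:fan}; this is the only place where $\dim S=2$ is used. Theorem \ref{T:compare} is proved in \S\ref{S:prf-compare}, by linear algebra alone.

\section{Finiteness of intersections}\label{S:finite}

Let $\s$ and $\tau$ be rational nilpotent cones of any dimension, and set
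\[
  \cI_{\s,\tau}\ =\ \{\,\s\cap\Ad_\gamma\tau\ \mid\ \gamma\in\Aut(V_\bZ,Q),\ \text{$\s$ and $\Ad_\gamma\tau$ are linked}\,\}\,.
\]

\begin{theorem}[{cf.~\cite[Corollary 2.4]{DR}}]\label{T:finite}
The set $\cI_{\s,\tau}$ is finite.
\end{theorem}

\noindent We prove this in \S\ref{S:prf-finite}, after introducing the two ingredients.

\subsection{Positive systems of forms}

Let $L$ be a lattice of rank $n\ge1$, and let $C$ be an automorphism of $L_\bR$ of finite order. In the application $C$ is a Weil operator. It is not assumed to be rational.

\begin{definition}
A bilinear form $B$ on $L_\bR$ is \emph{semipositive} if $B(Cu,Cv)=B(u,v)$, and the form $B(Cu,v)$ is symmetric and positive semidefinite. A \emph{positive system} on $(L,C)$ is a tuple $\bfB=(B_1,\dots,B_r)$ of semipositive forms, each integer-valued on $L$, such that
\[
  h(u,v)\ =\ (B_1+\cdots+B_r)(Cu,v)
\]
is positive definite. We call $h$ the \emph{metric} of the system.
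\end{definition}

\begin{theorem}\label{T:compare}
One can attach to each positive system $\bfB$ a constant $c(\bfB)\ge1$, depending only on the isomorphism class of $(L,B_1,\dots,B_r)$ and not on $C$, with the following property. Let $\bfB$ and $\bfB'$ be positive systems on the same $(L,C)$, with metrics $h$ and $h'$. If
\[
  \textstyle\sum_i t_iB_i\ =\ \sum_j t'_jB'_j
\]
for some real numbers $t_i,t'_j>0$, then $h'\le c(\bfB')\,c(\bfB)^{n-1}\,h$.
\end{theorem}

\noindent The proof is deferred to \S\ref{S:prf-compare}.

\subsection{The positive system of a nilpotent cone}\label{S:wedge}

Let $(\s,F)$ be a nilpotent orbit pair, and let $W=W(\s)$. Scale the generators $N_1,\dots,N_k$ of $\s$ so that they map $V_\bZ$ into itself. Put
\[
  L_\ell\ =\ (W_\ell\cap V_\bZ)/(W_{\ell-1}\cap V_\bZ)\,,\qquad L\ =\ \textstyle\bigoplus_\ell L_\ell\,.
\]
Let $C$ be the direct sum of the Weil operators of the Hodge structures that $F$ induces on the $\Gr^W_\ell V$. It acts on $L_\bR$, and $C^4=1$.

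Theorem \ref{T:HR} concerns the top weight only. However, every $\Gr^W_\ell V$ is the top weight piece of an exterior power. To see this, fix $\ell$ with $L_\ell\ne0$. Lift a basis of $V_\bZ/(W_\ell\cap V_\bZ)$ to vectors $e_1,\dots,e_a\in V_\bZ$, and set
\[
  \omega=e_1\wedge\cdots\wedge e_a\,,\qquad
  E=\textstyle\bigwedge^{a+1}V\,,\qquad
  m=\ell+\sum_{j>\ell}j\cdot\rk L_j\,.
\]
(If $a=0$, then $\omega=1$.) Give $E$ the form
\[
  Q_E(u_0\wedge\cdots\wedge u_a\,,\,v_0\wedge\cdots\wedge v_a)\ =\ \det\big(Q(u_i,v_j)\big)\,,
\]
and let $\s$ act on $E$ by derivations. Exterior powers of polarized Hodge structures are polarized by this form, so $(\s,F)$ induces a nilpotent orbit pair on $(E,Q_E)$. Its weight filtration is the one induced by $W$.

A wedge of $a+1$ vectors from a basis adapted to $W$ has the largest possible weight exactly when it uses all $a$ vectors of weight greater than $\ell$, and one vector of weight $\ell$. So $m$ is the top weight of $E$; in particular $m\ge0$. Moreover, $u\mapsto\omega\wedge u$ is an isomorphism
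\begin{equation}\label{E:top}
  \Gr^W_\ell V\ \xrightarrow{\ \sim\ }\ \det(V/W_\ell)\otimes\Gr^W_\ell V\ =\ \Gr^W_mE\,.
\end{equation}
Up to sign, it is independent of the $e_i$. It commutes with the Weil operators, because the rank one Hodge structure $\det(V/W_\ell)$ has type $(p,p)$ for some $p$.

For $N\in\s$ define
\begin{equation}\label{E:b}
  b_N^\ell(u,v)\ =\ Q_E\big(\omega\wedge u\,,\,N^m(\omega\wedge v)\big)\,,\qquad u,v\in\Gr^W_\ell V\,.
\end{equation}
Here $N^m:\Gr^W_mE\to\Gr^W_{-m}E$, and $Q_E$ pairs these two spaces. Let $b_N=\bigoplus_\ell b_N^\ell$, a bilinear form on $L_\bR$. Since $W=W(N)$, \emph{the lattice $L$ and the form $b_N$ depend only on $(V_\bZ,Q,N)$}. They do not depend on $F$, or on the cone containing $N$. Expanding \eqref{E:b} in monomials gives a finite sum
\begin{equation}\label{E:expand}
  b_{y_1N_1+\cdots+y_kN_k}\ =\ \sum_\mu y^\mu B_\mu\,,
\end{equation}
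whose coefficients $B_\mu$ are again independent of $F$.

\begin{lemma}\label{L:system}
The coefficients $\bfB_\s=(B_\mu)_\mu$ form a positive system on $(L,C)$.
\end{lemma}

\begin{proof}
It suffices to treat each summand $L_\ell$. There $B_\mu$ vanishes unless $|\mu|=m$, in which case it is a multinomial coefficient times
\[
  Q_E\big(\omega\wedge u\,,\,N_1^{\mu_1}\cdots N_k^{\mu_k}(\omega\wedge v)\big)\,.
\]
This is an integer for $u,v\in L_\ell$, since the $N_i$ preserve $\bigwedge^{a+1}V_\bZ$. Let $N_0=N_1+\cdots+N_k$. If we replace each $N_i$ by $N_i+\varepsilon N_0\in\s$, with $\varepsilon>0$, then the form becomes a polarization, by \eqref{E:top} and Theorem \ref{T:HR} applied to $E$. Letting $\varepsilon\to0$ shows that $B_\mu$ is semipositive. Finally, $\sum_\mu B_\mu=b_{N_0}$ polarizes each summand, by the same theorem.
\end{proof}

\begin{example}
For a maximal degeneration of principally polarized abelian varieties of dimension $g$, we have $L=L_1\oplus L_{-1}$ and $C=1$. An element $N\in\s$ corresponds to a positive definite $g\times g$ matrix $Y$. In dual bases, $b^1_N=Y$ and $b_N^{-1}=(g-1)!\,\det(Y)\,Y^{-1}$, where the superscripts on $b_N$ are the weights $\ell=\pm1$.
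\end{example}

\subsection{Proof of Theorem \ref{T:finite}}\label{S:prf-finite}

We may assume that $\cI_{\s,\tau}$ is nonempty, so that each of $\s$ and $\tau$ belongs to a nilpotent orbit pair. Fix integral generators $N_1,\dots,N_k$ of $\s$ and $M_1,\dots,M_l$ of $\tau$. Let $(L,\bfB_\s)$ and $(L^\tau,\bfB_\tau)$ be the lattices and forms attached to them in \S\ref{S:wedge}. Below, \emph{bounded} means bounded in terms of these fixed data.

Suppose that $\s$ and $\tau'=\Ad_\gamma\tau$ are linked by a filtration $F$. Put $M_j'=\Ad_\gamma M_j$, and choose a point
\[
  N\ =\ \textstyle\sum y_iN_i\ =\ \sum y'_jM'_j\ \in\ \s\cap\tau'\,,\qquad y_i,y_j'>0\,.
\]
Then $W(\s)=W(N)=W(\tau')$. So $(\s,F)$ and $(\tau',F)$ define the same lattice $L$ and the same operator $C$.

\smallskip\noindent\emph{Step 1: the two metrics are comparable.}
By Lemma \ref{L:system}, both $\bfB_\s=(B_\mu)$ and $\bfB_{\tau'}=(B'_\nu)$ are positive systems on $(L,C)$. Let $h$ and $h'$ be their metrics. By \eqref{E:expand},
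\[
  \textstyle\sum_\mu y^\mu B_\mu\ =\ b_N\ =\ \sum_\nu (y')^\nu B'_\nu\,.
\]
The element $\gamma$ induces an isomorphism $(L^\tau,\bfB_\tau)\simeq(L,\bfB_{\tau'})$, so $c(\bfB_{\tau'})=c(\bfB_\tau)$. Applying Theorem \ref{T:compare} in both directions, we obtain a constant $\kappa$, independent of $\gamma$ and $F$, such that
\begin{equation}\label{E:kappa}
  \kappa^{-1}h\ \le\ h'\ \le\ \kappa\,h\,.
\end{equation}

\smallskip\noindent\emph{Step 2: there are finitely many Gram matrices.}
The $N_i$ and $M'_j$ are morphisms of type $(-1,-1)$ of one mixed Hodge structure. They therefore induce endomorphisms $\bar N_i$ and $\bar M_j'$ of $L$, of degree $-2$, that commute with $C$.

Fix a basis of $L$, and identify forms with matrices. With $B=\sum B_\mu$ we have $h=C^\tp B$. The inner product that $h$ induces on $\End(L_\bR)$ is $(X,Y)_h=\tr(h^{-1}X^\tp h\,Y)$. If $X$ commutes with $C$, then $C$ cancels:
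\begin{equation}\label{E:HS}
  (X,Y)_h\ =\ \tr(B^{-1}X^\tp B\,Y)\,.
\end{equation}
In particular, $\|\bar N_i\|_h$ is independent of $\gamma$ and $F$. So is $\|\bar M'_j\|_{h'}$: the same formula for $h'$, transported by $\gamma$, computes it from $(L^\tau,\bfB_\tau)$ and $M_j$ alone. By \eqref{E:kappa}, the norm $\|\bar M'_j\|_h\le\kappa\|\bar M'_j\|_{h'}$ is bounded.

Let $\mathcal G$ be the Gram matrix of $\bar N_1,\dots,\bar N_k,\bar M'_1,\dots,\bar M'_l$ with respect to $(\cdot,\cdot)_h$. Its entries are bounded, by the Cauchy--Schwarz inequality. They lie in $(\det B)^{-1}\bZ$, by \eqref{E:HS}. Hence $\mathcal G$ belongs to a finite set that is independent of $\gamma$ and $F$.

\smallskip\noindent\emph{Step 3: the Gram matrix determines the intersection.}
Morphisms of mixed Hodge structures are strict for the weight filtration. So a real linear combination of the $N_i$ and $M'_j$ vanishes if and only if the induced endomorphism of $L_\bR$ vanishes. That is, $\ker\mathcal G\subset\bR^k\times\bR^l$ is the space of linear relations among $N_1,\dots,N_k,M'_1,\dots,M'_l$. Therefore
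\[
  \s\cap\tau'\ =\ \big\{\,\textstyle\sum x_iN_i\ \big|\ x\in\bR^k_{>0}\,,\ (x,-x')\in\ker\mathcal G\ \text{ for some }x'\in\bR^l_{>0}\,\big\}\,.
\]
By Step 2 there are finitely many such sets. \hfill\qed

\section{Constructing the weak fan}\label{S:fan}

The argument of this section is that of \cite[\S3]{DR}, with the two successive subdivisions made there merged into one.

\subsection{Subcones}

\begin{lemma}[{cf.~\cite[Lemma 3.4]{DR}}]\label{L:subcone}
Let $\alpha\subset\s$ be rational nilpotent cones, and suppose that $\s$ belongs to some nilpotent orbit pair. Let $F\in\check D$.
\begin{enumerate}
\item If $(\s,F)$ is a nilpotent orbit pair, then so is $(\alpha,F)$.
\item The converse holds if $\dim\alpha=\dim\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from Theorem \ref{T:CKS}. For (ii), we check the three conditions of that theorem for $(\s,F)$. The first holds by the hypothesis on $\s$, and $W(\s)=W(\alpha)$. The second holds because $\s\subset\Span_\bR\alpha$. For the third, the spaces $P_\ell(N)$ form a vector bundle over the connected set $\s$, on which $Q(C\,\cdot,N^\ell\cdot)$ is a continuous family of nondegenerate symmetric forms. These forms are positive definite over $\alpha$, hence over all of $\s$.
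\end{proof}

\subsection{Subdividing the monodromy cones}

Assume that $\dim S=2$. Fix a smooth projective completion $\tilde S\supset S$ with simple normal crossing boundary. Let $\Sigma_0$ be the set of all $\Gamma$--conjugates of the cones $\s_s$, with $s\in\tilde S$. It is closed under taking faces. It has finitely many $\Gamma$--orbits, because the boundary has finitely many connected strata. Each member has at most two generators and belongs to a nilpotent orbit pair.

A nonzero member of $\Sigma_0$ does not contain $0$, by Theorem \ref{T:CKS}(i), since $W(N)=W(0)$ forces $N=0$. So it is either an open ray or an open plane sector of angle less than $\pi$.

Define
\[
  \cR\ =\ \{\,\s\cap\tau\ \mid\ \s,\tau\in\Sigma_0\text{ are linked, and }\dim(\s\cap\tau)=1\,\}\,.
\]
This is a $\Gamma$--stable set of rational rays. Taking $\s=\tau$ shows that it contains every ray of $\Sigma_0$. By Theorem \ref{T:finite} it has finitely many $\Gamma$--orbits.

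Let $\s\in\Sigma_0$ be two-dimensional. Any ray of $\cR$ contained in $\s$ is linked to $\s$, by Lemma \ref{L:subcone}(i). Apply Theorem \ref{T:finite} again, to $\s$ and a representative of each orbit in $\cR$. We find that $\s$ contains only finitely many rays of $\cR$. Their complement in $\s$ is a finite union of open sectors, which we call the \emph{chambers} of $\s$. By construction,
\begin{equation}\label{E:avoid}
  \text{no chamber meets a ray of $\cR$.}
\end{equation}
Let $\Sigma$ consist of $\{0\}$, the rays of $\cR$, and the chambers of all two-dimensional $\s\in\Sigma_0$.

\begin{proposition}\label{P:fan}
The set $\Sigma$ is a weak fan, strongly compatible with $\Gamma$.
\end{proposition}

\begin{proof}
The set $\Sigma$ is $\Gamma$--stable. It is closed under taking faces, because both edges of a chamber belong to $\cR$. A ray of $\cR$ is rational and lies in a cone of $\Sigma_0$. It is therefore generated by an integral combination of commuting monodromy logarithms, and the exponential of that combination lies in $\Gamma$. This gives strong compatibility.

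Let $\alpha,\beta\in\Sigma$ be linked. We must show that $\alpha=\beta$. If one of them is $\{0\}$, then so is the other. If one is a ray, then the other is the same ray, by \eqref{E:avoid}. So suppose that $\alpha$ and $\beta$ are chambers of $\s$ and $\tau$, respectively. By Lemma \ref{L:subcone}(ii), $\s$ and $\tau$ are linked. If they spanned different planes, then $\s\cap\tau$ would be a ray of $\cR$ meeting $\alpha$, contrary to \eqref{E:avoid}. Thus $\alpha$ and $\beta$ are open in the same plane.

The boundary of $\beta$ in that plane consists of $0$ and two rays of $\cR$, so it does not meet $\alpha$. Since $\alpha$ is connected and meets $\beta$, we have $\alpha\subset\beta$. By symmetry $\alpha=\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:fan}}

It remains to blow up $\tilde S$ so that \eqref{E:directions} holds. If $\dim\s_p\le1$, then $\s_p\in\Sigma$, and nothing needs to be done at $p\in\tilde S$. The remaining points $p$ are double points of the boundary, and there are finitely many of them. Fix one, together with a local lift \eqref{E:lift}, and write $\s_p=\bR_{>0}N_1+\bR_{>0}N_2$.

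Blowing up $p$ creates a boundary curve with monodromy logarithm $N_1+N_2$. The two double points on it have logarithms $(N_1,N_1+N_2)$ and $(N_1+N_2,N_2)$. If $a>b>0$ are integers, then $aN_1+bN_2$ has coordinates $(a-b,b)$ with respect to the first pair; the case $b>a$ is symmetric. By the Euclidean algorithm, any given rational ray in $\s_p$ becomes the monodromy ray of an exceptional curve after finitely many blow-ups at double points. Do this for the finitely many rays of $\cR$ in $\s_p$, and for each $p$. The result is a smooth projective completion $\olS\supset S$ with simple normal crossing boundary.

Let $s\in\olS$ lie over $p$. The cones at the points over $p$ subdivide $\s_p$, and they include all the rays of $\cR$ in $\s_p$. Hence $\s_s\subset\alpha\subset\s_p$ for some $\alpha\in\Sigma$. Near $s$, each of $q_1,q_2$ is a unit times a monomial in the local equations of the boundary. Substituting into \eqref{E:lift} gives
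\[
  F_s\ \in\ \exp(\bC N_1+\bC N_2)\,F_p\,.
\]
So $(\s_p,F_s)$ is a nilpotent orbit pair. By Lemma \ref{L:subcone}(i), so is $(\alpha,F_s)$. This is \eqref{E:directions}, and Proposition \ref{P:fan} completes the proof. \hfill\qed

\section{Proof of Theorem \ref{T:compare}}\label{S:prf-compare}

We compare both $h$ and $h'$ with a third metric. That metric solves a minimization problem which involves only $L$, $C$ and the common form $\sum t_iB_i=\sum t_j'B_j'$.

\subsection{Forms on the dual lattice}

Fix a basis of $L$ and the dual basis of $L^\vee$, and identify bilinear forms with matrices. For a positive system $\bfB$ we write
\[
  B=\textstyle\sum_i B_i\,,\qquad h_i=C^\tp B_i\,,\qquad h=\sum_i h_i=C^\tp B\,.
\]
Given symmetric forms $\xi$ on $L^\vee_\bR$ and $g$ on $L_\bR$, set $\langle\xi,g\rangle=\tr(\xi g)$. This is independent of the basis, and is nonnegative when both forms are positive semidefinite.

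Call a subgroup $U\subset L^\vee$ \emph{invariant} if its real span $U_\bR$ is preserved by $C^\tp$. Write $\det(\xi|U)$ for the Gram determinant of $\xi$ in a $\bZ$--basis of $U$; it equals $1$ if $U=0$. Define
\[
  \Xi\ =\ \{\,\xi\text{ symmetric, }\xi\ge0\ \mid\ \det(\xi|U)\ge1\text{ for every invariant }U\subset L^\vee\,\}\,.
\]
This set depends only on $(L,C)$. It is closed, and it contains the identity matrix. Taking $U=L^\vee$ shows that every $\xi\in\Xi$ is positive definite, with $\det\xi\ge1$.

The next lemma modifies an element of $\Xi$, keeping its pairings with some of the $h_i$ and bounding the other pairings in terms of these.

\begin{lemma}\label{L:modify}
Let $\bfB=(B_1,\dots,B_r)$ be a positive system. There is an integer $d\ge1$, depending only on the isomorphism class of $(L,B_1,\dots,B_r)$, with the following property. For every $\xi\in\Xi$ and $I\subset\{1,\dots,r\}$, there exists $\xi'\in\Xi$ such that
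\begin{equation}\label{E:modify}
  \langle\xi',h_i\rangle=\langle\xi,h_i\rangle\ \text{ for all } i\in I\,,\qquad
  \langle\xi',h\rangle\ \le\ d\,\Big(n+\sum_{i\in I}\langle\xi,h_i\rangle\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $B_I=\sum_{i\in I}B_i$ and $h_I=\sum_{i\in I}h_i$. Consider the endomorphism
\[
  T\ =\ B^{-1}B_I\ =\ h^{-1}h_I
\]
of $L_\bR$. The first expression shows that $T$ is rational and independent of $C$. It also shows that $T$ commutes with $C$, since $B$ and $B_I$ are $C$--invariant. The second shows that $T$ is self-adjoint for $h$, with nonnegative eigenvalues.

Let $q$ be the projection onto $\ker T$ along $\operatorname{im}T$, and let $p=1-q$. These projections are likewise rational, independent of $C$, and self-adjoint for $h$, and they commute with $C$. Let $d$ be the least positive integer such that, for every $I$:
\begin{enumerate}
\item the matrix $A=d\,qB^{-1}q^\tp$ is integral, and
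\item every nonzero eigenvalue of $T$ is at least $1/d$.
\end{enumerate}
Neither condition depends on $C$ or on the basis of $L$. Define
\[
  \xi'\ =\ p\,\xi\,p^\tp+\eta\,,\qquad\text{where}\qquad
  \eta\ =\ d\,q\,h^{-1}q^\tp\ =\ A\,(C^\tp)^{-1}\,.
\]
Both summands are symmetric and positive semidefinite, and the radical of $\eta$ is $\ker q^\tp$.

We first verify \eqref{E:modify}. We have $h_Iq=hTq=0$. As each $h_i$ is positive semidefinite, it follows that $h_iq=0$ for $i\in I$. For these $i$ we then have $p^\tp h_ip=h_i$ and $\langle\eta,h_i\rangle=0$, which gives the equalities. Next, (ii) gives $p^\tp hp=hp\le d\,hT=d\,h_I$. Also $\langle\eta,h\rangle=d\tr q\le dn$. So
\[
  \langle\xi',h\rangle\ =\ \langle\xi,p^\tp hp\rangle+\langle\eta,h\rangle\ \le\ d\,\langle\xi,h_I\rangle+dn\,.
\]

It remains to show that $\xi'\in\Xi$. Let $U\subset L^\vee$ be invariant, and set $U_0=U\cap\ker q^\tp$. Since $q$ is rational, $U_{0,\bR}=U_\bR\cap\ker q^\tp$, so $U_0$ is invariant. The forms $\xi'$ and $\xi$ agree on $U_0$. Hence $\det(\xi'|U_0)\ge1$.

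Both $\eta$ and $A$ descend to the lattice $U/U_0$, where $\eta$ is positive definite and $A$ is integral. They differ by the automorphism of $(U/U_0)_\bR$ induced by $C^\tp$. That automorphism has finite order, hence determinant $\pm1$. Thus
\[
  \det(\eta\,|\,U/U_0)\ =\ |\det(A\,|\,U/U_0)|
\]
is a positive integer.

Finally, let $\bar\xi'$ be the quotient metric on $(U/U_0)_\bR$, whose value on a coset of $U_{0,\bR}$ is the minimum of the quadratic form $\xi'$ on that coset. Since $\xi'\ge\eta$, and $\eta$ is constant on cosets, we have $\bar\xi'\ge\eta$. Therefore
\[
  \det(\xi'|U)\ =\ \det(\xi'|U_0)\,\det(\bar\xi'\,|\,U/U_0)\ \ge\ \det(\xi'|U_0)\,\det(\eta\,|\,U/U_0)\ \ge\ 1\,.\qedhere
\]
\end{proof}

\subsection{Bounding a minimizer}

With $d$ as in Lemma \ref{L:modify}, set
\[
  c(\bfB)\ =\ n\,(d+1)^r\,.
\]

\begin{lemma}\label{L:min}
Let $t_1,\dots,t_r>0$, and suppose that $\xi$ minimizes $\langle\,\cdot\,,\sum t_ih_i\rangle$ on $\Xi$. Then
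\[
  c(\bfB)^{1-n}\,\xi^{-1}\ \le\ h\ \le\ c(\bfB)\,\xi^{-1}\,.
\]
\end{lemma}

\begin{proof}
Reorder the forms so that $t_1\ge\cdots\ge t_r$; this does not change $d$. Put $s_j=n+\sum_{i\le j}\langle\xi,h_i\rangle$, so that $s_0=n$. Fix $j\ge1$, and let $\xi'$ be given by Lemma \ref{L:modify} with $I=\{1,\dots,j-1\}$. By minimality, $\sum t_i\langle\xi,h_i\rangle\le\sum t_i\langle\xi',h_i\rangle$. The terms with $i<j$ cancel by \eqref{E:modify}, and all terms are nonnegative. Hence
\[
  t_j\langle\xi,h_j\rangle\ \le\ \sum_{i\ge j}t_i\langle\xi,h_i\rangle\ \le\ \sum_{i\ge j}t_i\langle\xi',h_i\rangle\ \le\ t_j\langle\xi',h\rangle\ \le\ t_j\,d\,s_{j-1}\,.
\]
Dividing by $t_j$ gives $s_j\le(d+1)s_{j-1}$. So $\langle\xi,h\rangle\le s_r\le c(\bfB)$.

The eigenvalues of $\xi h$ are positive, and we have just shown that their sum is at most $c(\bfB)$. Their product is $\det\xi\cdot|\det B|\ge1$. So each lies between $c(\bfB)^{1-n}$ and $c(\bfB)$, which is the assertion.
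\end{proof}

\subsection{End of the proof}

Let $\bfB$ and $\bfB'$ be as in Theorem \ref{T:compare}. The form
\[
  g\ =\ \textstyle\sum_i t_ih_i\ =\ \sum_j t'_jh'_j
\]
is positive definite. So the function $\langle\,\cdot\,,g\rangle$ has compact sublevel sets in the cone of positive semidefinite forms, and it attains its minimum on the nonempty closed set $\Xi$ at some $\xi$. Lemma \ref{L:min} applies to both systems with this same $\xi$, and yields
\[
  h'\ \le\ c(\bfB')\,\xi^{-1}\ \le\ c(\bfB')\,c(\bfB)^{n-1}\,h\,.
\]
This proves Theorem \ref{T:compare}, and with it Theorems \ref{T:finite}, \ref{T:fan} and \ref{T:main}. \hfill\qed

\end{document}
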